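\documentclass[12pt,fleqn]{amsart}

\usepackage[paperwidth=210mm,paperheight=297mm,inner=3cm,outer=3cm,top=2.5cm,bottom=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=false]{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem*{Thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Exm}[Thm]{Example}

\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\renewcommand\P{\mathbb{P}}
\newcommand\OO{\mathcal{O}}
\DeclareMathOperator\Gor{Gor}
\DeclareMathOperator\ev{ev}
\DeclareMathOperator\coker{coker}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Sym{Sym}

\begin{document}
\title{The Algebraic Boundary of the Cone of Ternary Sums of Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

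\begin{abstract}
We characterise, in every degree $2d$, the irreducible components of the algebraic boundary of the cone of sums of squares of ternary forms, and we prove that their number is $\exp(\Theta(\sqrt d))$. We also find all Hilbert functions and all ranks of the extreme rays of the dual cone. This answers the three open questions of Blekherman and Sinn. It confirms their conjectured list of components in degree $10$. Their conjecture that every Hilbert function of an extreme ray contributes a component fails in degree $12$, and for almost all such Hilbert functions as the degree grows.
\end{abstract}

\maketitle

\section{Introduction}
The sums of squares of degree $2d$ in three variables form a closed convex cone $\Sigma_{2d}\subset\R[x,y,z]_{2d}$. Its algebraic boundary $\partial_a\Sigma_{2d}$, the Zariski closure of its euclidean boundary, is a hypersurface. For $d\leq 2$, every non-negative form is a sum of squares by Hilbert's theorem, and the hypersurface is the discriminant. For $d\geq 3$, there are further components, which separate the sums of squares from the other positive forms. Blekherman, Hauenstein, Ottem, Ranestad, and Sturmfels \cite{BHORS} showed that there is exactly one of them for $d=3$.

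Sinn \cite{Sinn} described the components of the algebraic boundary of any convex semi-algebraic cone as the dual varieties of certain families of extreme rays of the dual cone. The difficulty lies in finding the families that are not components of the Zariski closure of all extreme rays. The cone dual to $\Sigma_{2d}$ is the spectrahedron of positive semi-definite Hankel matrices. Blekherman \cite{Ble12,Ble15} studied its extreme rays through Gorenstein ideals and proved that their rank is $1$ or at least $3d-2$. Blekherman and Sinn \cite{BS} showed that every component of $\partial_a\Sigma_{2d}$ is dual to a variety $\Gor(T)$ of Gorenstein ideals with fixed Hilbert function $T$. They found three components for $d=4$ and six for $d=5$, conjectured that the second list is complete, and determined the ranks of the extreme rays for $d\leq 6$. They left three questions open. Which ranks do extreme rays have? Which Hilbert functions do they have? Does each of these Hilbert functions give a component? They conjectured a positive answer to the last one.

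We answer these questions for all $d\geq 3$. Our first theorem settles the second question, and the ranks follow from it, see Corollary \ref{Cor:Ranks}.

\begin{Thm*}[Theorem \ref{Thm:Extreme}]
Let $T\neq(1,\ldots,1)$ be the Hilbert function of a graded Artinian Gorenstein quotient of $\C[x,y,z]$ of socle degree $2d$, and put $\delta_j=T(j)-T(j-1)$. Then $T$ belongs to an extreme ray of $\Sigma_{2d}^\vee$ if and only if $\delta_d\geq 1$, the sequence $\delta_0,\ldots,\delta_d$ decreases strictly once it has started to decrease, and either $\delta_{d-1}-\delta_d\geq 3$ or $(\delta_{d-1},\delta_d)=(3,1)$.
\end{Thm*}

There are exponentially many such Hilbert functions. Theorem \ref{Thm:Boundary} characterises those that give a component: the relevant part of the syzygy matrix must split into blocks, each involving at most three consecutive degrees, and an explicit linear map attached to each pair of blocks must be surjective. We do not reduce this last rank condition to a closed formula. It is however precise enough to count the components.

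\begin{Thm*}[Corollary \ref{Cor:Partitions}, Theorem \ref{Thm:Count}, Example \ref{Exm:Table}]
The algebraic boundary of $\Sigma_{2d}$ has $\exp(\Theta(\sqrt d))$ irreducible components. Among them is one for each partition of $2d+3$ into at least three odd parts greater than $1$. For $d=3,4,5,6,7$, the exact numbers are $2,3,6,9,15$.
\end{Thm*}

So the list of Blekherman and Sinn for $d=5$ is complete, whereas the answer to their third question is negative for almost all Hilbert functions of extreme rays. The lower bound on the number of components carries over to forms in any number $n\geq 3$ of variables (Corollary \ref{Cor:MoreVariables}).

As in \cite{BS}, we combine convex duality with the Buchsbaum--Eisenbud structure theorem \cite{BE} and its refinements by Diesel \cite{Die} and Kleppe \cite{Kle}. The book of Iarrobino and Kanev \cite{IK} is our reference for this theory. The new step is to express both problems as the vanishing, in degree $2d$, of modules presented by pieces of the Buchsbaum--Eisenbud matrix. We can then specialise these pieces freely.

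Section \ref{sec:Prelim} collects the results that we quote and carries out this reduction. Section \ref{sec:Main} contains the two classifications, the count, and the examples.

\section{Gorenstein Ideals and Convexity}\label{sec:Prelim}
Throughout, $d\geq 3$, $N=2d+3$, and $S=\C[x,y,z]$. We work with affine cones rather than projective varieties. The cone $\Sigma_{2d}$ is closed, pointed, and semi-algebraic, with non-empty interior. Its dual $\Sigma_{2d}^\vee$ consists of the real functionals $\ell$ whose Hankel form $(f,g)\mapsto\ell(fg)$ on $\R[x,y,z]_d$ is positive semi-definite. The \emph{rank} of $\ell$ is the rank of this form. We use convex duality through the following result.

\begin{Thm}[Sinn {\cite[Theorem 3.7]{Sinn}}]\label{Thm:Sinn}
Let $C\subset\R^m$ be a closed, pointed, semi-algebraic convex cone with non-empty interior. The irreducible components of $\partial_aC^\vee$ are exactly the dual varieties of the irreducible algebraic cones $Z$ with the following two properties. The extreme rays of $C$ contained in $Z$ are Zariski dense in $Z$. For a general one, spanned by $\ell$, the face $C^\vee\cap\ell^\perp$ has dimension $m-\dim Z$.
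\end{Thm}

\begin{Def}
For $0\neq\ell\in S_{2d}^\ast$, let $I=I(\ell)$ be the homogeneous ideal with $I_j=\{f\in S_j\colon \ell(fS_{2d-j})=0\}$. The \emph{Hilbert function} of $\ell$ is $T(j)=\dim(S/I)_j$, and $\Gor(T)\subset S_{2d}^\ast$ is the locally closed set of all functionals with Hilbert function $T$. We write $J\subset I$ for the ideal generated by the elements of $I$ of degree at most $d$. We call $T$ \emph{extremal} if $\Gor(T)$ meets an extreme ray of $\Sigma_{2d}^\vee$.
\end{Def}

The rings $S/I(\ell)$ are the graded Artinian Gorenstein quotients of $S$ of socle degree $2d$. We have $T(j)=T(2d-j)$, the rank of $\ell$ is $T(d)$, and
\[
J_{2d}=I_d\cdot S_d,\qquad (J^2)_{2d}=I_d\cdot I_d,
\]
where the products denote linear spans. We encode $T$ by its differences
\[
\delta_j=T(j)-T(j-1),\qquad e_j=1+\delta_{j-1}-\delta_j,\qquad n_j=e_j-e_{j-1}
\]
for $1\leq j\leq d+1$, where $\delta_0=1$ and $e_0=0$. By symmetry, $e_{d+1}=1+2\delta_d$. Hence
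\begin{equation}\label{eq:Sum}
2(e_1+\ldots+e_d)+e_{d+1}=\sum_{j=1}^{d+1}n_j(N-2j)=N.
\end{equation}
By Stanley's theorem \cite[Theorem 4.2]{Sta}, a symmetric sequence $T$ occurs if and only if there is an integer $1\leq a\leq d+1$ with
\begin{equation}\label{eq:Stanley}
\delta_j=j+1\ \text{ for }j<a,\qquad \delta_{a-1}\geq\delta_a\geq\ldots\geq\delta_d\geq 0.
\end{equation}
Equivalently, $e_j=0$ for $j<a$ and $e_j\geq 1$ for $a\leq j\leq d+1$. The number $a$ is the least degree of a non-zero element of $I$.

\begin{Def}
The \emph{type} of $T$ is the multiset of odd integers containing, for $1\leq j\leq d+1$, $n_j$ copies of $N-2j$ if $n_j>0$, and $|n_j|$ copies of $2j-N$ if $n_j<0$. Its elements are called \emph{parts}.
\end{Def}

The type determines $T$. Its parts add up to $N$ and no two of them add up to $0$. Let $F$ be the graded free $S$-module with one generator of degree $(N-r)/2$ for each part $r$. For a free module $G$, put $G^\vee=\Hom(G,S(-N))$. A skew-symmetric map $\varphi\colon F^\vee\to F$ of degree $0$ is a skew-symmetric matrix whose entry at the parts $r,r'$ has degree $(r+r')/2$. In particular, all non-zero entries have positive degree.

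\begin{Thm}\label{Thm:Gor}
Let $T$ satisfy \eqref{eq:Stanley}.\\
{\rm (a)} The variety $\Gor(T)$ is irreducible and smooth. Its tangent space at $\ell$ is the annihilator of $(I^2)_{2d}$.\\
{\rm (b)} The submaximal Pfaffians of a general skew-symmetric $\varphi\colon F^\vee\to F$ generate an ideal $I(\ell)$ with $\ell\in\Gor(T)$, and they identify $\coker\varphi$ with $I(\ell)$. The functionals obtained in this way are dense in $\Gor(T)$.
\end{Thm}

Irreducibility and part (b) are due to Diesel \cite[Theorems 1.1, 2.7, and 3.8]{Die}, building on \cite{BE}; see \cite[Section 1]{BS} for a summary. For smoothness and the tangent space, see \cite{Kle} and \cite[Theorems 3.9 and 4.21]{IK}.

Positivity puts no restriction on $T$. This follows from the classical lifting of monomial ideals to sets of points.

\begin{Lem}\label{Lem:Dense}
For every $T$ satisfying \eqref{eq:Stanley}, the set $\Gor(T)\cap\Sigma_{2d}^\vee$ is Zariski dense in $\Gor(T)$.
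\end{Lem}

\begin{proof}
Let $\Lambda$ be the set of pairs of non-negative integers $(i,j)$ with $i+j\leq d$ and $i<\delta_{i+j}$. By \eqref{eq:Stanley}, it is closed under decreasing a coordinate. The polynomial $\binom xi\binom yj$ therefore vanishes on $\Lambda$ if $(i,j)\notin\Lambda$. The remaining polynomials of this form are a basis of the functions on $\Lambda$, because their matrix of values is unitriangular. So the points $(i:j:1)$ with $(i,j)\in\Lambda$ impose $T(s)$ conditions on forms of degree $s\leq d$, and they impose independent conditions in degree $d$.

Put $\ell=\sum_{(i,j)\in\Lambda}\ev_{(i,j,1)}\in\Sigma_{2d}^\vee$. For $s\leq d$, forms of degree $2d-s$ take arbitrary values at these points, so $I(\ell)_s$ consists of the forms vanishing at all of them. Thus $\ell\in\Gor(T)$. Real points of $\Gor(T)$ close to $\ell$ have the same rank as $\ell$, so they are also positive semi-definite. They are Zariski dense because $\Gor(T)$ is smooth, irreducible, and defined over $\R$.
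\end{proof}

The next proposition sharpens the description of the components in \cite[Section 2]{BS} to an equivalence.

\begin{Prop}\label{Prop:Criterion}
{\rm (a)} The Hilbert function $T$ is extremal if and only if $J_{2d}=I_{2d}$ for general $\ell\in\Gor(T)$.\\
{\rm (b)} The irreducible components of $\partial_a\Sigma_{2d}$ are the dual varieties $\Gor(T)^\ast$, where $T$ is extremal and $(J^2)_{2d}=(I^2)_{2d}$ for general $\ell\in\Gor(T)$. Different $T$ give different components.
\end{Prop}

\begin{proof}
(a) The smallest face of the spectrahedron $\Sigma_{2d}^\vee$ containing $\ell$ spans the space of functionals whose Hankel form has $I_d$ in its kernel \cite{RG}. This space is $J_{2d}^\perp$. So $\ell\in\Sigma_{2d}^\vee$ spans an extreme ray if and only if $J_{2d}$ is the hyperplane $I_{2d}$, cf.~\cite[Proposition 2.1]{BS}. This is a Zariski open condition on $\Gor(T)$, and Lemma \ref{Lem:Dense} gives the claim. It also shows that the extreme rays are dense in $\Gor(T)$ if $T$ is extremal.

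(b) For $\ell\in\Sigma_{2d}^\vee$, the face $\Sigma_{2d}\cap\ell^\perp$ consists of the sums of squares of real elements of $I_d$. Its dimension is $\dim(J^2)_{2d}$. If $T$ has the stated properties, then Theorems \ref{Thm:Sinn} and \ref{Thm:Gor}(a) show that $\Gor(T)^\ast$ is a component. Conversely, let $Z$ be the dual variety of a component and let $T$ be the Hilbert function of its general point $\ell$. By the same two theorems, $T$ is extremal and
\[
\dim Z\leq\dim\Gor(T)=\dim(S/I^2)_{2d}\leq\dim(S/J^2)_{2d}=\dim Z.
\]
Hence $Z$ is the closure of $\Gor(T)$ and $(J^2)_{2d}=(I^2)_{2d}$. The last assertion follows from biduality.
\end{proof}

We now express both conditions in terms of $\varphi$. Write $F=L\oplus H$, where $L$ is generated in degrees at most $d$ and $H$ in degrees at least $d+1$. We fix the following bases.
\begin{itemize}
\item The module $L$ has generators $u_1,\ldots,u_g$ of degrees $q_1\leq\ldots\leq q_g$. Each $q\leq d$ with $n_q>0$ occurs $n_q$ times.
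\item The module $H$ has generators $v_1,\ldots,v_h$ of degrees $N-j_1,\ldots,N-j_h$, where $j_1\leq\ldots\leq j_h$. Each $j\leq d+1$ with $n_j<0$ occurs $|n_j|$ times.
\item In addition, $H$ has a set $W$ of $w=\max(n_{d+1},0)$ generators of degree $d+1=N-(d+2)$.
\end{itemize}
We call the numbers $q_i$ the \emph{generator degrees}. The \emph{syzygy degrees} are the numbers $j_i$, together with $d+2$ if $w>0$. No integer is of both kinds. We have
\[
\varphi=\begin{pmatrix}\ast&-A^t\\ A&\omega\end{pmatrix}\colon L^\vee\oplus H^\vee\to L\oplus H.
\]
The entry of $A$ in a row of syzygy degree $j$ and a column of generator degree $q$ has degree $j-q$. The entries of $\omega$ have degrees $j+j'-N$, and $d+1$ is not a syzygy degree if $w>0$. So $\omega$ vanishes apart from a skew-symmetric $w\times w$ matrix of linear forms, indexed by $W$. Let $\psi\colon\bigoplus_iS(-j_i)\to L$ be the transpose of the rows $v_1,\ldots,v_h$ of $A$. For arbitrary $\varphi$, put
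\[
M=\coker\psi,\qquad Q=\coker\bigl((A\ \ \omega)\colon L^\vee\oplus H^\vee\to H\bigr).
\]
The vanishing of $Q_{2d}$, and that of $(M\otimes_SQ)_{2d}$, are open conditions on $\varphi$.

\begin{Lem}\label{Lem:Tensor}
For general $\varphi$, we have $I/J\cong Q$ and $(I^2/J^2)_{2d}\cong(M\otimes_SQ)_{2d}$.
\end{Lem}

\begin{proof}
The first claim holds because $J$ is the image of $L$ in $I=\coker\varphi$. For the second, we need the known isomorphism $\Sym^2I\cong I^2$, cf.~\cite{KU,Kle}, and we recall the argument. Consider the complex of free modules
\[
0\to\Lambda^2F^\vee\to(F\otimes F^\vee)/S\cdot{\rm id}\to\Sym^2F,
\]
with maps $\xi\wedge\eta\mapsto\varphi\xi\otimes\eta-\varphi\eta\otimes\xi$ and $f\otimes\xi\mapsto f\cdot\varphi\xi$. Its cokernel is $\Sym^2I$. At every point of $\C^3\setminus\{0\}$, the matrix $\varphi$ has corank $1$. Its normal form shows that the first map is injective there and that the second has corank $1$. Counting dimensions gives exactness in the middle. By the acyclicity lemma, the complex is a resolution, so $\Sym^2I$ has positive depth. The kernel of $\Sym^2I\to I^2$ has finite length and is therefore zero.

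It follows that $I^2/J^2=\Sym^2F/(\Sym^2L+F\cdot\varphi(F^\vee))$. Since $\Sym^2H$ vanishes in degree $2d$, the degree $2d$ part is a quotient of $(L\otimes H)_{2d}$. The relations from $L\cdot\varphi(F^\vee)$ turn this space into $(L\otimes Q)_{2d}$. A relation $v\cdot\varphi\xi$ of degree $2d$ with $v\in H$ has $\deg\xi\leq d-1$. This forces $\xi\in\bigoplus_iS(-j_i)$, and the relation is $-\psi\xi\otimes v$. These relations turn $(L\otimes Q)_{2d}$ into $(M\otimes Q)_{2d}$.
\end{proof}

\section{The Algebraic Boundary of the Cone of Sums of Squares}\label{sec:Main}
The functionals with $T=(1,\ldots,1)$ are the point evaluations. In suitable coordinates, $I=(x,y,z^{2d+1})$ and $J=(x,y)$, so both conditions of Proposition \ref{Prop:Criterion} hold. The corresponding component is the discriminant. We begin by finding the other extremal Hilbert functions.

\begin{Thm}\label{Thm:Extreme}
A Hilbert function $T\neq(1,\ldots,1)$ is extremal if and only if
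\begin{itemize}
\item[(E1)] $e_i\geq 2$ implies $e_j\geq 2$ for all $i<j\leq d+1$, and
\item[(E2)] $e_d\geq 4$ or $e_d=e_{d+1}=3$.
\end{itemize}
\end{Thm}

The version in the Introduction is obtained by substituting $e_j=1+\delta_{j-1}-\delta_j$ and $e_{d+1}=1+2\delta_d$.

\begin{proof}
Suppose that $T$ is extremal and let $\varphi$ be general, so that $J_{2d}^\perp=\C\ell$. If $J$ had a zero in $\P^2$, then $\ell$ would be a multiple of the evaluation at that point. So $J$ has no zero, $Q$ has finite length, and $(A\ \ \omega)$ is surjective at every point of $\P^2$.

Assume that $e_i\geq 2$ and $e_j=1$ for some $i<j$. Then there are $h'\geq 1$ rows of syzygy degree at most $j$. Their non-zero entries lie in the columns of generator degree less than $j$, and there are at most $h'+e_j=h'+1$ such columns. The maximal minors of these rows generate a proper homogeneous ideal of height at most $2$. So the rows become dependent at some point of $\P^2$, a contradiction. This proves (E1).

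Since $J$ needs more than one generator, $e_i\geq 2$ for some $i\leq d$. Hence $e_d\geq 2$, and the odd number $e_{d+1}$ is at least $3$. So (E2) can only fail if $e_d\in\{2,3\}$ and $w>0$. Assume that this is the case. Then all $j_i$ are at most $d$. As $\psi$ is injective at every point, we have an exact sequence
\[
0\to\bigoplus\OO(-j_i)\to\bigoplus\OO(-q_i)\to E\to 0
\]
on $\P^2$, where $E$ is a vector bundle of rank $e_d$. It gives $H^0(E(t))=M_t$ for all $t$ and $H^1(E(2d))=0$. The columns of $\psi$ are syzygies among the generators of $J$, so these generators define a surjection $E\to\OO$. Let $K$ be its kernel.

If $e_d=2$, then $K$ is a line bundle. Hence $H^1(K)=0$ and the section $1$ lifts to $H^0(E)=M_0=0$, which is absurd. If $e_d=3$, put $c=w/2=\delta_d-1\geq 1$. By \eqref{eq:Sum}, we have $c_1(E)=-\sum_{j\leq d}jn_j=-N-c$. The Koszul complex of $E\to\OO$ yields
\[
0\to\OO(-3-c)\to E^\ast(-3-c)\to K(2d)\to 0.
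\]
The space $H^2(E^\ast(-3-c))$ is dual to $M_c$, which is zero because $c<\delta_d\leq a$. Therefore $S_{2d}/J_{2d}\cong H^1(K(2d))$ surjects onto $H^2(\OO(-3-c))$, which has dimension at least $3$. But $J_{2d}$ is a hyperplane. This contradiction proves (E2).

Conversely, assume (E1) and (E2). It suffices to find one $\varphi$ with $Q_{2d}=0$. We will make $Q$ a direct sum of modules of the following kind. Consider a submatrix of $(A\ \ \omega)$ with $p$ rows and $p+2$ columns whose cokernel has finite length. Let $\sigma$ be the sum of the parts belonging to its rows and to its columns. Denote the degrees of the generators of its target by $\alpha_1\leq\ldots\leq\alpha_p$ and those of its source by $\gamma_1,\ldots,\gamma_{p+2}$. The cokernel is resolved by the Buchsbaum--Rim complex \cite[Section A2.6]{Eis}, whose last term has generators of degrees $\sum\gamma_i-\sum\alpha_i-\alpha_s$ for $1\leq s\leq p$. Its socle therefore lies in degrees at most
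\[
\sum\gamma_i-\sum\alpha_i-\alpha_1-3=N+\frac\sigma2-\alpha_1-3\leq d-1+\frac\sigma2.
\]
So the cokernel vanishes in degree $2d$ provided that $\sigma\leq N-3$.

Since $n_{j_i}<0$, we have $e_{j_i-1}\geq 2$, and $e_{j_i}\geq 2$ by (E1). This implies
\begin{equation}\label{eq:Band}
q_{i+2}<j_i\qquad\text{for }1\leq i\leq h.
\end{equation}
If $w=0$, then $g=h+e_{d+1}\geq h+3$. If $w>0$, then $g=h+e_d\geq h+4$ by (E2). Split $W$ into sets $W_1$ and $W_2$ with $\epsilon=|W_1|-|W_2|\in\{0,1\}$, and consider the following two submatrices of $(A\ \ \omega)$:
\[
\begin{array}{ll}
\text{rows }v_1,\ldots,v_h,W_1&\text{and columns }u_1,\ldots,u_{h+2+\epsilon},W_2;\\
\text{rows }W_2&\text{and columns }u_{h+3+\epsilon},\ldots,u_{h+4},W_1.
\end{array}
\]
A submatrix without rows is discarded. Each has two more columns than rows. Choose $(A\ \ \omega)$ general among those matrices, with $\omega$ skew-symmetric, that vanish outside these submatrices. Then $Q$ is the direct sum of their cokernels.

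In either submatrix, the positions $(i,i)$, $(i,i+1)$, and $(i,i+2)$ have positive degree. For the rows $v_i$ this is \eqref{eq:Band}, and in the rows from $W$ all positions have positive degree. Filling these three diagonals with powers of $x$, $y$, and $z$, respectively, and the rest with zeros gives a matrix that is surjective at every point of $\P^2$. Skew-symmetry couples the two submatrices, but does not restrict either one alone. So each cokernel has finite length on a non-empty open set of choices, and both do for a general choice.

The first submatrix involves every generator of $F$ exactly once, except for a non-empty set of generators $u_i$, whose parts are at least $3$. So $\sigma\leq N-3$. The second one omits all $v_i$, all of $u_1,\ldots,u_{h+2}$, and possibly further $u_i$. The parts of $v_i$ and $u_{i+2}$ add up to $2(j_i-q_{i+2})>0$ and the part of $u_1$ is at least $3$. So again $\sigma\leq N-3$, and we conclude that $Q_{2d}=0$.
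\end{proof}

\begin{Cor}\label{Cor:Ranks}
The ranks of the extreme rays of $\Sigma_{2d}^\vee$ are $1$, $3d-2$, and the integers in the intervals $[r_a^-,r_a^+]$ for $4\leq a\leq d$, where
\[
r_a^+=\binom{d+2}{2}-\binom{d+2-a}{2}-3
\]
and
\[
r_a^-=\begin{cases}a(d+3-a)-2&\text{if }2a\leq d+3,\\ \binom{a+1}{2}+\binom{d+3-a}{2}-2&\text{if }2a>d+3.\end{cases}
\]
\end{Cor}

\begin{proof}
Let $T\neq(1,\ldots,1)$ be extremal, so that $a\leq d$. By Theorem \ref{Thm:Extreme}, $T$ is determined by $a$ and the set $U$ of non-zero numbers among $a-\delta_a,\ldots,a-\delta_d$. The possible $U$ are the non-empty subsets of $\{1,\ldots,a-1\}$ with at most $d+1-a$ elements such that the two largest elements of $U\cup\{0\}$ either differ by at least $3$ or equal $a-1$ and $a-3$. The rank is
\[
T(d)=\binom{d+2}{2}-\binom{d+2-a}{2}-\sum_{u\in U}u.
\]
For $a\leq 2$ there is no such set. For $a=3$, the only one is $\{2\}$, giving rank $3d-2$.

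Let $a\geq 4$. The sum is at least $3$, and the singletons give the sums $3,\ldots,a-1$. Every set $\{a-1\}\cup U'$ with $U'\subset\{1,\ldots,a-3\}$ and $|U'|\leq d-a$ is allowed. The sums of these sets fill an interval starting at $a-1$. It ends at the largest possible sum, because the second largest element of any $U$ is at most $a-3$. At this end, $\delta_0,\ldots,\delta_d$ is the sequence $1,2,\ldots,a,\ldots,a,a-1,\ldots,3,1$ if $2a\leq d+3$. Otherwise it is $1,2,\ldots,a$, followed by $d+2-a,\ldots,3$ (empty for $a=d$) and then by $1$. Adding up gives $r_a^-$.
\end{proof}

\begin{Rem}
For $d=6$, the ranks are $1$, $16$, and $18,\ldots,24$, as found in \cite{BS}. The gap at $17$ is the first of many. Both $r_a^-$ and $r_a^+$ increase with $a$, and $r_{a+1}^--r_a^+=d+3-\binom{a+1}{2}$ for $2a\leq d+1$. So a gap follows $r_a^+$ whenever $a\geq 4$ and $\binom{a+1}{2}\leq d+1$. Condition (E1) is the condition of decreasing type, familiar from the plane sections of integral space curves.
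\end{Rem}

We turn to the second condition of Proposition \ref{Prop:Criterion}. It will force the following property.
\begin{itemize}
\item[(B1)] No syzygy degree exceeds a generator degree by exactly $3$.
\end{itemize}

\begin{Def}
Assume (B1). Join a generator degree $q$ and a syzygy degree $j$ by an edge if $j-q\in\{1,2\}$. The connected components of this graph are the \emph{blocks} of $T$.
\end{Def}

If a generator degree $q$ has two neighbours, they are $q+1$ and $q+2$. Then $q-1$ is not a generator degree by (B1), so these three numbers form a block. In the same way, a syzygy degree $j$ with two neighbours lies in the block $\{j-2,j-1,j\}$. All other blocks have at most two elements, and if $\{q,q+2\}$ is a block, then $q+1$ is not a vertex of the graph. Thus every block lies within three consecutive integers, its generator degrees precede its syzygy degrees, and the blocks do not interlace. We order them as $B_1<\ldots<B_k$.

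Decompose $L=\bigoplus L_\alpha$ and $H=\bigoplus H_\alpha$ accordingly, and let $A_{\beta\alpha}\colon L_\alpha^\vee\to H_\beta$ be the components of $A$. Their entries have degree $1$ or $2$ if $\alpha=\beta$, degree at least $4$ if $\alpha<\beta$, and they vanish if $\alpha>\beta$. The generators $W$ belong to $H_k$. Put $\omega_k=\omega$ and $\omega_\beta=0$ for $\beta<k$, and define
\[
M_\alpha=\coker(A_{\alpha\alpha}^t)\ \text{ for }\alpha<k,\qquad Q_\beta=\coker(A_{\beta\beta}\ \ \omega_\beta)\ \text{ for }\beta\leq k.
\]

\begin{Thm}\label{Thm:Boundary}
The irreducible components of $\partial_a\Sigma_{2d}$ are the discriminant and the varieties $\Gor(T)^\ast$, where $T$ satisfies {\rm (E1)}, {\rm (E2)}, {\rm (B1)}, and
\begin{itemize}
\item[(B2)] $(M_\alpha\otimes_SQ_\beta)_{2d}=0$ for all $\alpha<\beta$ and general $A_{11},\ldots,A_{kk},\omega$.
\end{itemize}
In this case, a general $A$ can be made block diagonal by row and column operations on $(A\ \ \omega)$.
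\end{Thm}

\begin{proof}
By Proposition \ref{Prop:Criterion}, Lemma \ref{Lem:Tensor}, and Theorem \ref{Thm:Extreme}, we have to show that (B1) and (B2) together are equivalent to $(M\otimes Q)_{2d}=0$ for general $\varphi$. The module $M\otimes Q$ is minimally generated by the tensors $u\otimes v$ of basis elements of $L$ and $H$. If $u$ belongs to the generator degree $q$ and $v$ to the syzygy degree $j$, then
\begin{equation}\label{eq:Degree}
\deg(u\otimes v)=2d+3-(j-q).
\end{equation}
So (B1) is necessary, and we assume it from now on.

Suppose that (B2) holds and take $A$ block diagonal with general blocks. By \eqref{eq:Degree}, $L_\alpha\otimes H_\beta$ vanishes in degree $2d$ for $\alpha\geq\beta$. Hence $(M\otimes Q)_{2d}=\bigoplus_{\alpha<\beta}(M_\alpha\otimes Q_\beta)_{2d}=0$. By openness, the same holds for general $\varphi$.

Conversely, let $\varphi$ be general with $(M\otimes Q)_{2d}=0$. We prove (B2) and clear the matrices $A_{\beta\alpha}$ by induction on $s=\beta-\alpha\geq 1$. We will not change $\omega$, the diagonal blocks of $A$, or the isomorphism classes of $M$ and $Q$. So assume that $A_{\beta'\alpha'}=0$ whenever $0<\beta'-\alpha'<s$, and let $\beta=\alpha+s$.

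We claim that the projection $L\otimes H\to L_\alpha\otimes H_\beta$ induces a surjection from $(M\otimes Q)_{2d}$ onto $(M_\alpha\otimes Q_\beta)_{2d}$. Apart from the relations defining $M_\alpha\otimes Q_\beta$, the projected relations lie in the images of
\[
L_\alpha\otimes L_\gamma^\vee\xrightarrow{1\otimes A_{\beta\gamma}}L_\alpha\otimes H_\beta\quad(\gamma<\beta)
\]
and
\[
H_\gamma^\vee\otimes H_\beta\xrightarrow{A_{\gamma\alpha}^t\otimes 1}L_\alpha\otimes H_\beta\quad(\gamma>\alpha).
\]
Both maps are zero for $\alpha<\gamma<\beta$. For $\gamma\leq\alpha$, the source of the first is generated in degrees $N+q-q'$ with $q'\leq q+1$. For $\gamma\geq\beta$, the source of the second is generated in degrees $N+j'-j$ with $j'\geq j-1$. These degrees exceed $2d$, which proves the claim.

So $M_\alpha\otimes Q_\beta$ vanishes in degree $2d$. By \eqref{eq:Degree} it is generated in smaller degrees, so it also vanishes in degree $N$. Now $A_{\beta\alpha}$ is an element of $\Hom(L_\alpha^\vee,H_\beta)_0=(L_\alpha\otimes H_\beta)_N$. We can therefore write
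\[
A_{\beta\alpha}=XA_{\alpha\alpha}+A_{\beta\beta}Y+\omega_\beta V
\]
with maps $X\colon H_\alpha\to H_\beta$, $Y\colon L_\alpha^\vee\to L_\beta^\vee$, and $V\colon L_\alpha^\vee\to H_\beta^\vee$ of degree $0$. Extend them by zero and replace $A$ by $(1-X)A(1-Y)-\omega V$. This clears $A_{\beta\alpha}$ and otherwise affects only blocks at distance greater than $s$ from the diagonal. It preserves $Q$ up to isomorphism because $X\omega=0$. It preserves $M$ up to isomorphism because $\omega V$ affects only the rows from $W$, and these rows are not added to any other row. This completes the induction.
\end{proof}

\begin{Cor}\label{Cor:Partitions}
Let $2d+3=r_1+\ldots+r_m$ be a partition into $m\geq 3$ odd parts $r_i\geq 3$. Let $I$ run through the ideals of submaximal Pfaffians of general skew-symmetric $m\times m$ matrices with entries of degrees $(r_i+r_j)/2$. Then the closure of the union of the spaces $(I^2)_{2d}$ is an irreducible component of $\partial_a\Sigma_{2d}$. Different partitions give different components.
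\end{Cor}

\begin{proof}
The partition is the type of a Hilbert function with $e_1\leq\ldots\leq e_d=e_{d+1}=m$. So (E1) and (E2) hold. There are no syzygy degrees, so (B1) and (B2) hold as well. The description of the dual variety follows from Theorem \ref{Thm:Gor}.
\end{proof}

\begin{Rem}\label{Rem:Map}
(a) Condition (B2) says that an explicit linear map is surjective. If $\omega_\beta=0$, it is the map
\begin{equation}\label{eq:Map}
\bigoplus_q(M_\alpha)_{q-3}\to\bigoplus_j(M_\alpha)_{j-3}
\end{equation}
given by multiplication with $A_{\beta\beta}$. Here $q$ and $j$ run through the generator and syzygy degrees in $B_\beta$, with multiplicities. If $B_\beta$ contains $d+2$, the source has the additional summand $(M_\alpha)_{d-2}^w$, on which $\omega$ acts.\\
(b) The presentations $A_{\alpha\alpha}^t$ have the shape of Gaeta's resolutions of general sheaves on $\P^2$, and \eqref{eq:Map} is related to the cohomology of their tensor products, studied in \cite{CHK}. The splitting into blocks is in the spirit of the decomposition of general presentations by Derksen and Fei \cite{DF}. We use no result from these papers.
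\end{Rem}

To count the components, we show that a block with many syzygies must be far from its predecessor. Let $g_\beta$ and $h_\beta$ be the ranks of $L_\beta$ and $H_\beta$, and put
\[
\rho_\beta=g_\beta-h_\beta,\qquad p_\beta=\min B_\beta,\qquad \Delta_\beta=p_\beta-p_{\beta-1}.
\]
If $\beta<k$, then $\max B_\beta\leq d$ and $e_{\max B_\beta}=\rho_1+\ldots+\rho_\beta$.

\begin{Lem}\label{Lem:Gap}
Suppose that $T$ satisfies {\rm (B1)} and {\rm (B2)}. Then $\rho_\beta\geq 1$ for $\beta<k$, and $g_\beta\leq\rho_\beta\Delta_\beta$ for $1<\beta<k$.
\end{Lem}

\begin{proof}
If $k>1$, then $\rho_1=e_{\max B_1}\geq 1$. Let $1<\beta<k$, put $\alpha=\beta-1$, and assume inductively that $\rho_\alpha\geq 1$. If $h_\beta=0$, there is nothing to prove, so let $h_\beta\geq 1$.

The general matrix $A_{\alpha\alpha}^t$ is injective, since it has more rows than columns and all positions have positive degree. So $M_\alpha$ has depth at least $2$, and two general linear forms are a regular sequence on it. Its Hilbert function $\mu$ therefore has the form $\mu(p_\alpha+t)=\sum_{i=0}^tc_i(t+1-i)$ with $c_i\geq 0$ and $c_0>0$. In particular, $\mu(p_\alpha+t)/(t+1)$ is positive and non-decreasing for $t\geq 0$.

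Let $j$ be the least syzygy degree in $B_\beta$ and put $t=j-3-p_\alpha$. Then $1\leq t\leq\Delta_\beta-1$. The generator degrees in $B_\beta$ are less than $j$, so the surjectivity of \eqref{eq:Map} gives
\[
h_\beta\,\mu(j-3)\leq g_\beta\,\mu(j-4)\leq g_\beta\frac{t}{t+1}\mu(j-3).
\]
Hence $h_\beta\leq\rho_\beta t$. It follows that $\rho_\beta\geq 1$ and $g_\beta\leq\rho_\beta(t+1)\leq\rho_\beta\Delta_\beta$.
\end{proof}

\begin{Thm}\label{Thm:Count}
Let $b(d)$ be the number of irreducible components of $\partial_a\Sigma_{2d}$. As $d\to\infty$,
\[
\Bigl(\pi\sqrt{2/3}-o(1)\Bigr)\sqrt d\leq\log b(d)\leq(26+o(1))\sqrt d.
\]
\end{Thm}

\begin{proof}
Take a partition of $N-6$ into odd parts, $i$ of which equal $1$. Replace these by the two parts $3$ and $i+3$ if $i$ is even, and by the part $i+6$ if $i$ is odd. This is an at most $N$-to-one map to the partitions of $N$ into odd parts greater than $1$. Only one of the latter has fewer than three parts. The logarithm of the number of partitions of $n$ into odd parts is asymptotic to $\pi\sqrt{n/3}$, see \cite{HR}. So the lower bound follows from Corollary \ref{Cor:Partitions}.

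For the upper bound, we count the $T$ satisfying (B1) and (B2). Since $|n_j|\leq N$, there are only $d^{O(1)}$ possibilities for $k$ and for the first and last block, including their multiplicities. Fix these data, and assume $m=k-2\geq 1$. Put $D=d+1$, so that $e_1+\ldots+e_d\leq D$ by \eqref{eq:Sum}. Let $1<\beta<k$. In each block the generator degrees come first, so Lemma \ref{Lem:Gap} gives $e_j\geq\beta-1$ for $p_{\beta-1}\leq j<p_\beta$. Summing these inequalities, and separately summing the numbers $e_{\max B_\beta}$, we obtain
\[
\sum_{1<\beta<k}(\beta-1)\Delta_\beta\leq D,\qquad\sum_{1<\beta<k}(k-\beta)\rho_\beta\leq D.
\]
The numbers $\Delta_\beta$ determine the positions $p_\beta$. The multiplicities $n_j$ in the block $B_\beta$ form a triple of integers, padded by zeros, with sum $\rho_\beta$ and absolute values at most $g_\beta\leq\rho_\beta\Delta_\beta$. There are at most $9\rho_\beta^2\Delta_\beta^2$ such triples. Hence the number of $T$ with the fixed data is at most $9^mG^2$, where
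\[
G=\sum(c_1\cdots c_m)^2
\]
and the sum runs over all positive integers $c_i$ with $\sum ic_i\leq D$.

For $s>0$, we have $c^2\leq 8s^{-2}\exp(sc/2)$ and thus $\sum_{c\geq 1}c^2\exp(-sc)\leq 16s^{-3}$. Therefore
\[
G\leq\exp(\sqrt D)\prod_{i=1}^m\sum_{c\geq 1}c^2\exp\bigl(-ic/\sqrt D\bigr)\leq\exp(\sqrt D)\,16^m\Bigl(\frac{D^{m/2}}{m!}\Bigr)^3.
\]
Since $9\cdot 16^2\leq 4^6$, we conclude that
\[
9^mG^2\leq\exp(2\sqrt D)\Bigl(\frac{(4\sqrt D)^m}{m!}\Bigr)^6\leq\exp(26\sqrt D).\qedhere
\]
\end{proof}

\begin{Cor}\label{Cor:MoreVariables}
For every $n\geq 3$, each partition in Corollary \ref{Cor:Partitions} gives a different irreducible component of the algebraic boundary of the cone of sums of squares of degree $2d$ in $n$ variables. In particular, the lower bound of Theorem \ref{Thm:Count} holds for these cones.
\end{Cor}

\begin{proof}
Let $T$ have the given type, so that $T(1)=T(2d-1)=3$. Put $S'=\C[x_1,\ldots,x_n]$. Let $Z$ be the closure of the set of functionals $\ell\circ\pi$, where $\ell\in\Gor(T)$ and $\pi\colon S'\to S$ is a graded surjection. The Gorenstein ideal of $\ell\circ\pi$ is $I'=\pi^{-1}(I)$, and its linear part generates $\ker\pi$. So $Z$ is irreducible of dimension $\dim\Gor(T)+3(n-3)$, and it determines $T$.

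For general $\ell$, the ideal $I'$ is generated in degrees at most $d$. The arguments for Proposition \ref{Prop:Criterion} show that extreme rays are dense in $Z$ and that a general one exposes a face of codimension $\dim(S'/I'^2)_{2d}$. As a graded vector space, $S'/I'^2\cong S/I^2\oplus(S/I)(-1)^{n-3}$. So this codimension equals $\dim Z$, and Theorem \ref{Thm:Sinn} applies.
\end{proof}

\begin{Exm}\label{Exm:Table}
We list the types of all extremal $T\neq(1,\ldots,1)$ for $d\leq 7$. They are read off from the sets $U$ in the proof of Corollary \ref{Cor:Ranks}. Exponents denote multiplicities and $\bar r$ stands for $-r$.
\[
\begin{array}{c|l|l}
d&\text{giving a component}&\text{giving no component}\\ \hline
3&(3^3)&\\ \hline
4&(5,3^2),\ (3^4,\bar1)&\\ \hline
5&(7,3^2),\ (5^2,3),\ (5,3^3,\bar1),\ (3^5,\bar1^2),\ (3^4,1)&\\ \hline
6&(9,3^2),\ (7,5,3),\ (5^3),\ (3^5),&(7,3^3,\bar1),\ (5,3^3,1)\\
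&(5^2,3^2,\bar1),\ (5,3^4,\bar1^2),\ (3^6,\bar1^3),\ (3^4,1^3)&\\ \hline
7&(11,3^2),\ (9,5,3),\ (7^2,3),\ (7,5^2),\ (5,3^4),&(7,3^4,\bar1^2),\ (7,5,3^2,\bar1),\\
&(5^4,\bar3),\ (5^3,3,\bar1),\ (5^2,3^3,\bar1^2),\ (5,3^5,\bar1^3),&(5^2,3^2,1),\ (5,3^3,1^3),\\
&(3^7,\bar1^4),\ (3^6,\bar1),\ (3^5,1^2),\ (3^4,1^5),&(7,3^3,1)\\
&(9,3^3,\bar1)&
\end{array}
\]
With one exception, the types in the middle column have no syzygy degrees or only one block. The exception is $(9,3^3,\bar1)$, with blocks $\{4\}$ and $\{7,8\}$. Here $M_1=S(-4)$ and $Q_2=\C(-9)$. Their tensor product vanishes in degree $14$, so (B2) holds.

With one exception, the types in the right column violate (B1). The exception is $(7,3^3,1)$, with blocks $\{5\}$ and $\{7,9\}$. Here $M_1=S(-5)$, and $Q_2$ is the quotient of $S(-8)$ by three quadrics. Their tensor product has dimension $3$ in degree $14$, so (B2) fails.

Together with the discriminant, we get $b(d)=2,3,6,9,15$ for $d=3,\ldots,7$. The five types for $d=5$ are those of the Hilbert functions $T_{13},\ldots,T_{17}$ in \cite{BS}, so the list conjectured there is complete.
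\end{Exm}

Our last example makes the failure of the other conjecture in \cite{BS} explicit.

\begin{Exm}
For $d=6$, the types $(5^3)$ and $(7,3^3,\bar1)$ belong to the Hilbert functions
\[
(1,3,6,10,15,18,19,18,\ldots)\quad\text{and}\quad(1,3,6,10,14,18,19,18,\ldots).
\]
Both are extremal of rank $19$, so the rank of an extreme ray does not determine its Hilbert function. A general ideal of the second type is generated by a quartic, three sextics, and an octic. By Lemma \ref{Lem:Tensor}, the product of the quartic and the octic spans $(I^2/J^2)_{12}\cong\C$. The faces exposed by these extreme rays are thus one dimension too small for $\Gor(T)^\ast$ to be a component of $\partial_a\Sigma_{12}$.

In large degree, this failure is the rule. Put $m=\lfloor(d-4)/3\rfloor$, $e_{d+1}=3$, and $e_d=4$. Choose $e_{d-m},\ldots,e_{d-1}\in\{2,3\}$ arbitrarily, and precede them by as many ones as are needed to get $e_1+\ldots+e_d=d$. By Theorem \ref{Thm:Extreme}, this gives $2^m$ extremal Hilbert functions. By Theorem \ref{Thm:Count}, the proportion of extremal Hilbert functions that contribute to the algebraic boundary tends to zero exponentially fast.
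\end{Exm}

\end{document}
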